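\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up for a quasilinear wave equation]{On the blow-up of smooth solutions for the quasilinear wave equation $u_{tt}=c(u)^2u_{xx}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We examine the initial-value problem for the one-dimensional equation $u_{tt}=c(u)^2u_{xx}$. Whether its smooth solutions are always global is a question going back to Glassey, Hunter and Zheng. The answer is known to be affirmative for monotone wave speeds. We show that it is negative in general. There are smooth wave speeds, arbitrarily close to a constant and with bounded derivatives of every order, for which a solution with smooth compactly supported data blows up in finite time.
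\end{abstract}

\maketitle

\section{Introduction}

This paper is devoted to the initial-value problem
\begin{equation}\label{eq}
\begin{cases}
u_{tt}=c(u)^2u_{xx}, & t>0,\ x\in\mathbb R,\\
u(0,x)=u_0(x),\quad u_t(0,x)=u_1(x), & x\in\mathbb R,
\end{cases}
\end{equation}
where the wave speed satisfies
\begin{equation}\label{hyp}
c\in C^\infty(\mathbb R),\qquad \inf c>0,\qquad c^{(m)}\in L^\infty(\mathbb R)\quad\text{for all } m\ge0 .
\end{equation}
Put $D_\pm=\partial_t\pm c(u)\partial_x$, $R=D_+u$, $S=D_-u$ and $\rho=\frac12\log c$. The equation becomes
\begin{equation}\label{RS}
D_-R=\rho'(u)S(R-S),\qquad D_+S=\rho'(u)R(S-R).
\end{equation}
In terms of $r=e^{-\rho}R$ and $s=e^{-\rho}S$ it reads
\begin{equation}\label{rs}
D_-r=-\rho'(u)\,s\,D_-u,\qquad D_+s=-\rho'(u)\,r\,D_+u .
\end{equation}

Equation \eqref{eq} is the member $\lambda=0$ of the family
\[
u_{tt}=c(u)^2u_{xx}+\lambda c(u)c'(u)u_x^2 .
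\]
The choice $\lambda=2$ gives the $p$-system, whose smooth solutions form shocks \cite{Lax}. The choice $\lambda=1$ gives the variational wave equation of nematic liquid crystals, whose unidirectional limit is the Hunter--Saxton equation \cite{HS}. Its solutions break in finite time \cite{GHZ1} and can be continued as dissipative \cite{ZZ,BH} or conservative \cite{BZ} weak solutions. For intermediate values of $\lambda$ see \cite{CS,Su1}. All these singularities are driven by a multiple of $\lambda R^2$ in the equation for $R$.

That term is missing from \eqref{RS}. In three dimensions, small solutions of $u_{tt}=c(u)^2\Delta u$ are indeed global \cite{Li1,Al,Li2}. Glassey, Hunter and Zheng \cite{GHZ2} raised the question whether \eqref{eq} has global smooth solutions for arbitrary smooth data. The closest earlier work is that of Sugiyama \cite{Su2}, who recently proved that it does when $c$ is increasing; see Remark \ref{mono}. To our knowledge the question has remained open without monotonicity.

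\begin{defi}
Let $u_0,u_1\in C_c^\infty(\mathbb R)$. A strong solution on $[0,T)$ is a function $u\in C^\infty([0,T)\times\mathbb R)$ satisfying \eqref{eq}. It is global if $T=\infty$.
\end{defi}

Our main result, Theorem \ref{main}, answers the question in the negative. It provides a speed $c$ satisfying \eqref{hyp}, as close to $1$ as we wish in any $C^m$ norm, and data in $C_c^\infty$ for which there is no global strong solution.

Our argument loosely resembles the approach of Gui, Liu and Zhu \cite{GLZ} to the $\mu$-Camassa--Holm equation. There a slope is followed along the flow until a Riccati inequality forces it to blow up, while a sign transported by the flow yields one-sided bounds. Here a transported sign keeps $r$ positive, but the Riccati law has to be manufactured. Affine functions solve \eqref{eq} for every $c$, and we pass from an affine solution of slope $k_j$ to a steeper one in three moves.
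\begin{enumerate}
\item A tiny forward wave, with a negative part and a positive part, is amplified by crossing many steps of $c(u)$.
\item The negative part emits a backward wave. This carries the positive part into a range of $u$ where forward characteristics are almost level curves of $u$.
\item The positive part leaves that range so slowly that it supplies an exactly affine solution for the whole remaining life-span.
\end{enumerate}
The cycle gives $k_{j+1}-k_j\ge\frac\eta2k_j$ in time $O(j^6/k_j)$, for a fixed $\eta>0$. This is a discrete form of $k'\gtrsim k^2/(\log k)^6$. The tiny waves for all the cycles are placed in the initial data.

Several ingredients have antecedents. Characteristic coordinates are used as in \cite{BZ}. Amplification by sudden changes of the speed is classical in linear theory \cite{Mo}, and rapidly decaying data amplified by a tailored speed appear in \cite{CDS}. Blow-up through infinitely many interactions occurs for systems of conservation laws \cite{Je}, and through a designed repeating cycle in \cite{Tao}.

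Section 2 collects the characteristic form of the equation and a comparison lemma. One cycle is constructed in Section 3. In Section 4 the waves required by all cycles are traced back to smooth data. The blow-up theorem is proved in Section 5.

\vskip 0.1cm
\noindent{\it Notations}. The norm of $C^n$ on an interval is written $\|\cdot\|_n$. The value of $u$ at a point is called the \emph{level} of that point. Constants $C$ may depend on the parameters $\Delta$ and $\eta$ of Section 3, but not on the index $j$ or on the slope $k$.

\section{Preliminaries}

We first recall the local theory.

\begin{prop}\label{local}
Assume \eqref{hyp} and $u_0,u_1\in C_c^\infty(\mathbb R)$. Then \eqref{eq} has a unique strong solution on a maximal interval $[0,T^*)$, and it propagates with speed at most $\sup c$. If $T^*<\infty$, then
\begin{equation}\label{crit}
\limsup_{t\uparrow T^*}\big(\|u_t(t)\|_{L^\infty}+\|u_x(t)\|_{L^\infty}\big)=\infty .
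\end{equation}
\end{prop}

Existence and uniqueness are classical \cite{HKM}. For \eqref{crit}, note that once $r$ and $s$ are bounded, their $x$-derivatives of each order satisfy linear transport systems with bounded coefficients.

\begin{rmk}\label{mono}
The monotone case \cite{Su2} can be seen as follows. If $\rho'\ge0$, then $r$ and $s$ decrease along their characteristics, so $R,S\le M$ for some $M>0$. Where $R\le\min\{S,0\}$, \eqref{RS} gives $D_-R\ge-\|\rho'\|_{L^\infty}M(M+|R|)$, and similarly for $S$. Thus \eqref{crit} cannot occur.
\end{rmk}

Let $X$ be constant on backward characteristics ($\dot x=-c$) and $Y$ on forward ones ($\dot x=c$), with $t_X,t_Y>0$. Thus $Y$ increases to the left. We call $Y$ the \emph{label} of a forward characteristic. From $x_X=ct_X$ and $x_Y=-ct_Y$ we get $t_{XY}=-\rho'(u_Yt_X+u_Xt_Y)$. Put $A=u_X=Rt_X$ and $B=u_Y=St_Y$. Wherever $r,s>0$, we then have
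\begin{equation}\label{L}
s_X=-\rho'(u)Ar,\qquad r_Y=-\rho'(u)Bs,\qquad
A_Y=B_X=-\rho'(u)\Big(\frac rs+\frac sr\Big)AB .
\end{equation}
In this regime the level increases along both families. The system is invariant under multiplication of $(r,s)$ by a positive constant and under addition of a constant to $\rho$.

We solve \eqref{L} in strips $0\le Y\le\ell$. The characteristic $Y=0$ is the \emph{front} of the strip, and we take its level $v$ as the coordinate $X$. If $r=\bar r(v)$ on the front, then
\begin{equation}\label{volt}
\begin{gathered}
u=v+\int_0^YB\,dY',\qquad r=\bar r-\int_0^Y\rho'(u)Bs\,dY',\\
\log A=-\int_0^Y\rho'(u)\Big(\frac rs+\frac sr\Big)B\,dY' .
\end{gathered}
\end{equation}

\begin{lem}\label{ode}
Let $\rho$ be smooth and constant outside a bounded interval. Prescribe a smooth $\bar r>0$, and smooth $s,B>0$ at one value of $v$ such that $r>0$ there. Then \eqref{L}--\eqref{volt} has a unique smooth solution. It extends in both directions of $v$ as long as $r,s$ stay in a compact subset of $(0,\infty)$. Its restriction to labels in $[0,Y]$ depends only on the data on $[0,Y]$.
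\end{lem}

\begin{proof}
By \eqref{volt}, the equations for $s$ and $B$ form a locally Lipschitz ordinary differential equation in $C^n([0,\ell])^2$, of Volterra type in $Y$. Since $u$ is monotone along characteristics and $\rho$ has finite variation, bounds on $\log r$ and $\log s$ give bounds on $\log A$ and $\log B$. Suppose the $Y$-derivatives of order below $n$ are bounded. Then \eqref{volt} bounds the $n$-th derivatives of $u,r,A$. Integration in $v$ bounds that of $s$, and then that of $\log B$.
\end{proof}

By uniqueness and continuity, a strong solution with the same data on the front and on one backward characteristic coincides with the solution of Lemma \ref{ode}.

The affine solution $u=\frac k2(e^{\rho_*}t-e^{-\rho_*}x)+\text{const}$ has
\[
r=r^\circ(u)=k\sinh\varphi(u),\qquad s=s^\circ(u)=k\cosh\varphi(u),\qquad \varphi=\rho_*-\rho .
\]
We call $(r^\circ,s^\circ)$ a \emph{state} of \emph{strength} $k$. A characteristic \emph{carries} the state if $(r,s)=(r^\circ,s^\circ)(u)$ on it. Given a state, put $f=s-s^\circ(u)$ and $g=r-r^\circ(u)$. By \eqref{rs},
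\begin{equation}\label{fg}
f_X=-\rho'(u)Ag,\qquad g_Y=-\rho'(u)Bf .
\end{equation}
These equations need no sign condition. If $r,s,r^\circ>0$, then with $\Pi=r^\circ s^\circ$ and $E=\frac rs+\frac sr-\frac{r^\circ}{s^\circ}-\frac{s^\circ}{r^\circ}$ we also have
\begin{equation}\label{AB}
\Big(\log\frac B{\Pi(u)}\Big)_X=-\rho'(u)AE,\qquad
\Big(\log\frac A{\Pi(u)}\Big)_Y=-\rho'(u)BE .
\end{equation}

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. A \emph{layer of height} $\delta\ne0$ is an interval $[a,a+1]$ of levels on which $\rho(u)=\rho(a)+\delta\chi(u-a)$. Between layers $\rho$ will be constant, so that $s,B$ do not change along forward characteristics and $r,A$ do not change along backward ones.

Let $f_{\rm in}$ be the value of $f$ where a forward characteristic enters a layer. Let $g_{\rm in}$ be the value of $g$ where a backward characteristic enters it, or the value on the front if the front is already inside. Write $\theta=\rho(u)-\rho(a)$.

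\begin{lem}\label{layer}
The following statements hold in the part of a layer lying in any region $\{X\le X_1,\ Y\le Y_1\}$, provided their hypotheses hold in that region.
\begin{enumerate}
\item[(i)] If $g_{\rm in}=0$ and $|f_{\rm in}|\le m$, then $|f|\le m\cosh\theta$ and $|g|\le m|\sinh\theta|$.
\item[(ii)] If $f_{\rm in}\le0$ and $\delta g_{\rm in}\ge0$, then $f\le0$ and $\delta g\ge0$.
\item[(iii)] If $f_{\rm in},g_{\rm in}$ are constant and the front has not entered the layer, then
\[
f=f_{\rm in}\cosh\theta-g_{\rm in}\sinh\theta,\qquad g=g_{\rm in}\cosh\theta-f_{\rm in}\sinh\theta .
\]
\item[(iv)] $|f-f_{\rm in}|\le|\delta|\sup|g|$ and $|g-g_{\rm in}|\le|\delta|\sup|f|$.
\end{enumerate}
\end{lem}

\begin{proof}
The pair $(\tilde f,\tilde g)=(-f,g\operatorname{sgn}\delta)$ solves $\tilde f_X=|\rho'|A\tilde g$, $\tilde g_Y=|\rho'|B\tilde f$. This is a linear Volterra system with nonnegative kernels. Its solution is therefore unique and increases with the entrance values. This gives (ii), and comparison with the solutions $\pm m(\cosh\theta,|\sinh\theta|)$ gives (i). The functions in (iii) solve \eqref{fg}. Finally, (iv) follows by integrating \eqref{fg}.
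\end{proof}

\section{Growth mechanism}

Fix $0<\Delta\le1/100$ and put $\gamma=\cosh2\Delta$. We shall choose $\eta\in(0,\Delta/10]$ small in terms of $\Delta$, and then $j_0$ large in terms of $\Delta$ and $\eta$. For $j\ge j_0$ let
\begin{equation}\label{par}
N=2j^2+1,\qquad \Lambda=j^3,\qquad \zeta=j^{-6},\qquad \varepsilon=\eta\gamma^{-N}.
\end{equation}
We add the subscript $j$ when needed. Fix $F\in C^\infty([0,\infty))$, vanishing near $0$, such that
\[
|F|\le1,\qquad F\le0\ \text{on }[0,6],\qquad F=-1\ \text{on }[1,6],\qquad F=1\ \text{on }[7,\infty).
\]

A state is \emph{standard} at the level $v$ if $\varphi(v)=3\Delta$. A cycle starts at a point of a front that carries a state $\mathcal P$ of strength $k$, standard at that point. We measure levels from this point and let $\rho$ be constant on $[0,20\Lambda]$. On the backward characteristic issuing from the point, we write
\[
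s=k\big(\cosh3\Delta+\psi(y)\big)\quad\text{at the level }y,
\]
and call $\psi$ the \emph{profile}. We label the forward characteristics by $Y=y$, so that $B=1$ initially.

\begin{prop}\label{cycle}
Let $j\ge j_0$ and $\psi(y)=\varepsilon F(y/\Lambda)$ for $0\le y\le9\Lambda$. Denote by $\Gamma'$ the characteristic $Y=9\Lambda$. There is a choice of $N+2$ layers, independent of $k$, with the following properties. Their heights are at most $3\Delta$ in absolute value and their mutual distances exceed $2$. The first starts at $20\Lambda$, the last is $[b,b+1]$, and
\begin{equation}\label{drift}
-\zeta\le\rho-\rho(0)\le3\Delta\ \text{ on }[0,b+1],\qquad \rho(b+1)\le\rho(0).
\end{equation}
\begin{enumerate}
\item[(i)] The solution exists until $\Gamma'$ reaches the level $b+1$. For each layer $[a,a+1]$, $\Gamma'$ carries a single state while its level is in $[a-1,a+1]$. For the first $N+1$ layers this state satisfies $k/C\le r^\circ,s^\circ\le2k$ on $[a-1,a+2]$. For the last layer it is a state $\mathcal P'$, standard at $b+1$, with $r^\circ\ge k\zeta$ on $[b-1,b+1]$ and with strength
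\[
(1+\eta/2)k\le k'\le2k .
\]
\item[(ii)] Along $\Gamma'$ we have $1/C\le B\le2$ up to the level $b$, and $1/C\le\zeta B\le C$ at the level $b+1$.
\item[(iii)] Assume $\frac12\le c\le2$. There is $\tau\in(0,Cj^6/k]$, depending only on $j$, $k$ and $\rho(0)$, with the following property. Suppose that in a global strong solution the cycle starts at time $t_0$ and the front carries $\mathcal P$ up to a time $T$, where
\[
t_0+\tau<T\le t_0+\frac{j^9}{Ck}.
\]
Then $\Gamma'$ reaches the level $b+1$ at time $t_0+\tau$ and carries $\mathcal P'$ from then until time $T$, whatever $\rho$ is above $b+1$.
\end{enumerate}
\end{prop}

\begin{proof}
In Steps 1--3 we take $k=1$, and $\varphi,\Pi,f,g$ refer to $\mathcal P$. The bounds obtained for $r$ and $s$ give existence by Lemma \ref{ode}.

\smallskip
\noindent{\it Step 1. Amplification.}
For $1\le i\le N$ place a layer at $a_i=20\Lambda i$, of height $2\Delta$ if $i$ is odd and $-2\Delta$ if $i$ is even. Then $\varphi$ alternates between $3\Delta$ and $\Delta$, and it ends at $\Delta$. Write $B=e^\beta\Pi(u)/\Pi(0)$.

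As long as $|\beta|\le1/100$ we have $1/C\le B\le2$. A backward characteristic then gains at most $18\Lambda$ in level across the strip, so it meets at most one of these layers. Hence $g_{\rm in}=0$ at each of them. Lemma \ref{layer}(i) gives $|f|,|g|\le\varepsilon\gamma^i\le\eta$ in the $i$-th layer, and so $r\ge\Delta/2$. By \eqref{AB},
\[
|\beta|\le C_\Delta\sum_{i\le N}\varepsilon\gamma^i\le C'_\Delta\,\eta ,
\]
with constants depending only on $\Delta$. We fix $\eta$ so that the right side is less than $1/100$. By continuity, the bound on $\beta$ then holds throughout these layers and up to the next one.

Since $B\ge1/C$, a backward characteristic crosses a layer within an interval of labels of length at most $C$. Suppose that $f$ is constant on the labels $[Y_1,Y_2]$ before a layer. Apply Lemma \ref{layer}(iii) up to the value of $X$ at which $Y_1$ enters the layer. We find that $f$ is multiplied by exactly $\gamma$ on $[Y_1+C,Y_2]$. For $j_0$ large we have $CN\le\Lambda/10$. Using also Lemma \ref{layer}(ii), we obtain after the $N$-th layer
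\begin{equation}\label{sig}
\begin{gathered}
|f|\le\eta,\qquad f\le0\ \text{ on }[0,6\Lambda],\\
f=-\eta\ \text{ on }[1.1\Lambda,6\Lambda],\qquad f=\eta\ \text{ on }[7.1\Lambda,9\Lambda].
\end{gathered}
\end{equation}
The same holds before that layer with $\eta/\gamma$ in place of $\eta$. The argument also proves (i) for these $N$ layers.

\smallskip
\noindent{\it Step 2. Entrance into the slow zone.}
Place the next layer at
\[
a_*=a_N+1+4\Lambda\,\Pi(a_N+1)/\Pi(0),
\]
with height $\delta=\Delta-\zeta$. Above it $\varphi=\zeta$.

Consider a backward characteristic that reaches the level $a_*$ at the label $Y_*$. Its part in the $N$-th layer has labels in $[Y_*-4.1\Lambda,Y_*-3.9\Lambda]$, all of which are less than $6\Lambda$. The $N$-th layer has positive height. Lemma \ref{layer}(i)--(iii), applied to it, gives the following entrance values for the new layer:
\begin{equation}\label{boost}
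0\le g_{\rm in}\le g_*:=\eta\tanh2\Delta,\qquad g_{\rm in}=g_*\ \text{ if }Y_*\ge5.5\Lambda .
\end{equation}
In the same way, $g=g_*$ on $\Gamma'$ at the levels in $[a_*-1,a_*]$.

By Lemma \ref{layer}(iv), $m=\sup|f|$ in the new layer satisfies $m\le\eta+\Delta(g_*+\Delta m)$. Hence $m\le1.1\eta$. Until the label $5.5\Lambda$ reaches $a_*$, we therefore have in this layer
\begin{equation}\label{pos}
g\ge\eta\tanh2\Delta-1.1\eta\Delta\ge\eta\Delta/2 .
\end{equation}
During that period $r\ge\eta\Delta/2$ in the layer, so $B\ge1/C$ there by \eqref{L}. Consequently all labels $Y\ge6\Lambda$ have left the layer by the end of the period.

For the labels $Y\le6\Lambda$, Lemma \ref{layer}(ii), \eqref{sig} and \eqref{boost} give $g\ge0$ in the layer at all times. Thus $g\ge0$ in and above the layer, and $r\ge\sinh\zeta$ there. Moreover $B\le2$ persists, because $B_X\le0$ when $\rho'\ge0$.

Now apply Lemma \ref{layer}(iii) until the label $7.1\Lambda$ enters the layer. The labels in $[8\Lambda,9\Lambda]$ cross the layer during this time, carrying one state. They leave it with $B\ge1/C$ and
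\[
f=f_*:=\eta\cosh\delta-g_*\sinh\delta=\eta\,\frac{\cosh(\Delta+\zeta)}{\cosh2\Delta}\in[\eta/2,\eta].
\]
Together with \eqref{pos}, this proves (i) for this layer.

\smallskip
\noindent{\it Step 3. Exit.}
When the front reaches $v=a_*+1$, the whole section of the strip lies above the layer, so $g=0$ on it. Let $b=u(a_*+1,9\Lambda)+1$, and keep $\rho$ constant on $[a_*+1,b]$. On this section the labels in $[8\Lambda,9\Lambda]$ have
\[
(r,s)=(\sinh\zeta,\ \cosh\zeta+f_*)=k'(\sinh\zeta',\cosh\zeta').
\]
This defines $k'$, $\zeta'$ and the state $\mathcal P'$. Since $k'^2=1+2f_*\cosh\zeta+f_*^2$, we have $1+\eta/2\le k'\le2$ and $\zeta/2\le\zeta'\le\zeta$. Give the last layer $[b,b+1]$ the height $-(3\Delta-\zeta')$. Then $\mathcal P'$ is standard at $b+1$, and $\rho(b+1)-\rho(0)=\zeta'-\zeta$. This gives \eqref{drift}.

At $v=a_*+1$ the label $8\Lambda$ is at least $\Lambda/C$ below the level $b$. As long as it stays below $b$ and the front carries $\mathcal P$, the labels in $[0,8\Lambda]$ lie where $\rho$ is constant. They have $r=\sinh\zeta$ and $A=1$, so the label $8\Lambda$ carries $\mathcal P'$. By uniqueness for \eqref{fg}, written for $\mathcal P'$, all labels in $[8\Lambda,9\Lambda]$ then carry $\mathcal P'$, whatever layers they cross.

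By \eqref{AB}, $A\ge1$ on $\Gamma'$ up to the level $b+1$. Hence $\Gamma'$ climbs from $b-1$ to $b+1$ while the label $8\Lambda$ climbs by at most $2$. In the last layer, \eqref{AB} shows that $B$ is multiplied along $\Gamma'$ by $\sinh6\Delta/\sinh2\zeta'$. This completes the proof of (i) and (ii).

\smallskip
\noindent{\it Step 4. Times.}
We restore $k$. Along forward characteristics $dt=du/(e^\rho r)$, and along backward ones $dt=du/(e^\rho s)$. Follow the front up to the level $a_*+1$, then the backward characteristic up to $\Gamma'$, and then $\Gamma'$ up to the level $b+1$. Let $\tau$ be the integral of $dt$ along this path. The three pieces give
\[
\tau\le\frac Ck\Big(N\Lambda+\frac1\zeta\Big)+\frac{C\Lambda}k+\frac C{k\zeta}\le\frac{Cj^6}k .
\]
Since $t$ increases with $X$ and $Y$, Steps 1--3 use the front only at times up to $t_0+\tau<T$. So they apply to the strong solution.

After $v=a_*+1$, the label $8\Lambda$ rises at the rate $R=e^\rho k\sinh\zeta\le2k\zeta$. It therefore stays below $b$ at least until the time $t_0+\Lambda/(Ck\zeta)=t_0+j^9/(Ck)$. A backward characteristic that meets $\Gamma'$ by time $T$ has met the front and the label $8\Lambda$ earlier. Hence (iii) follows from Step 3.
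\end{proof}

We now concatenate the cycles. Put $v_{j_0}=0$, $k_{j_0}=1$, and $\rho=0$ on $(-\infty,0]$. For $j\ge j_0$, place the layers of Proposition \ref{cycle} above $v_j$, and put $v_{j+1}=v_j+b_j+1$ and $k_{j+1}=k_j'$. Then $v_j\to\infty$, so $\rho$ is defined on $\mathbb R$. For $j_0$ large, \eqref{drift} gives
\begin{equation}\label{rho}
|\rho|\le3\Delta,\qquad |\rho^{(m)}|\le3\Delta\,\|\chi^{(m)}\|_{L^\infty}\quad(m\ge1).
\end{equation}
From now on $c=e^{2\rho}$. The characteristic $\Gamma'$ of cycle $j$ serves as the front of cycle $j+1$.

\section{Construction of the initial profile}

The profile needed in cycle $j+1$ lies behind $\Gamma'$, and must be traced back through cycle $j$. The next lemma shows that this costs only a power of $j$, although the number of layers is of order $j^2$.

\begin{lem}\label{back}
Let $j\ge j_0$ and $\ell\le10\Lambda_{j+1}$. Let $\psi\in C^\infty([0,\ell])$ vanish near $0$ and satisfy $\|\psi\|_0\le j^{-20}$. There is a smooth function $\mathcal B_j\psi$ on an interval $[0,\tilde\ell]$, $\tilde\ell\le1$, vanishing near $0$, with the following property. If the profile of cycle $j$ is continued beyond $9\Lambda_j$ by $\varepsilon_j+(\mathcal B_j\psi)(y-9\Lambda_j)$, then cycle $j+1$ starts with the profile $\psi$. Moreover,
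\begin{equation}\label{Bn}
\|\mathcal B_j\psi\|_n\le j^{C_n}\|\psi\|_n\big(1+\|\psi\|_n\big)^{C_n}\qquad(n\ge0),
\end{equation}
where $C_n$ depends only on $n,\Delta,\eta$. If $\tilde\psi$ extends $\psi$, then $\mathcal B_j\tilde\psi$ extends $\mathcal B_j\psi$.
\end{lem}

\begin{proof}
We use the notation of cycle $j$, with $k=1$. Take $\Gamma'$ as a front, with level $v\in[9\Lambda,b+1]$ and values $\bar r(v),\bar s(v)$. Prescribe $B=1$ and $s=\bar s+k'\psi(Y)$ at $v=b+1$, and solve towards smaller $v$. The function $\mu(v)=B(v,0)$ is a constant multiple of the function $B$ in Proposition \ref{cycle}(ii). Hence
\begin{equation}\label{mu}
\zeta/C\le\mu(v)\le C\zeta\qquad\text{for }v\le b .
\end{equation}

For each layer $[a,a+1]$, call the interval $a-1\le v\le a+1$ \emph{active}. On it, define $f,g,\Pi,E$ by means of the state in Proposition \ref{cycle}(i), and define $\alpha,\beta$ by
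\[
A=e^\alpha\,\frac{\Pi(u)}{\Pi(v)},\qquad B=e^\beta\mu(v)\,\frac{\Pi(u)}{\Pi(v)} .
\]
The ratio $\mu(v)/\Pi(v)$ is constant on each active interval. So \eqref{fg} and \eqref{AB} give
\begin{equation}\label{sys}
\begin{gathered}
u_Y=B,\qquad g_Y=-\rho'(u)Bf,\qquad \alpha_Y=-\rho'(u)BE,\\
f_v=-\rho'(u)Ag,\qquad \beta_v=-\rho'(u)AE,
\end{gathered}
\end{equation}
with $g=\alpha=0$ at $Y=0$. For the other values of $v$, put $f=s-\bar s$, $g=r-\bar r$, $\alpha=\log A$ and $\beta=\log(B/\mu)$.

As long as $|\beta|\le1$, \eqref{mu} and Proposition \ref{cycle}(i) give
\begin{equation}\label{thin}
u(v,\ell)-v\le C\zeta\Lambda_{j+1}\le Cj^{-3}<1\qquad\text{for }v\le b-1 .
\end{equation}
Thus, outside the active intervals, the section of the strip meets no layer. There $g=\alpha=0$, and $f,\beta$ do not depend on $v$. The two definitions agree at the endpoints of the active intervals. At $v=b+1$ we have $f=k'\psi$ and $\beta=0$.

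\smallskip
\noindent{\it Uniform bounds.}
On an active interval let $m=\sup|f|$, and let $m_+$ be the supremum of $|f|$ at its upper endpoint. The variation of $\rho$ along a forward characteristic is at most $3\Delta$. Along a backward one it is at most $\omega$, where $\omega=3\Delta$ for the last layer and, by \eqref{thin}, $\omega=Cj^{-3}$ for the others. Then \eqref{sys} gives
\[
|g|\le\omega m,\qquad m\le m_++3\Delta\omega m .
\]
Since $N+1\le Cj^2$, the product of the factors $(1-3\Delta\omega)^{-1}$ over all layers is bounded. Hence
\[
|f|+|g|\le C\|\psi\|_0\le Cj^{-20}.
\]
In the active intervals this yields $r\ge\zeta/2$ and $|E|\le C\zeta^{-2}\|\psi\|_0$. Therefore
\[
|\alpha|+|\beta|\le CN\zeta^{-2}\|\psi\|_0\le Cj^{-6}.
\]
By continuity and Lemma \ref{ode}, the solution exists down to $v=9\Lambda$ and obeys these bounds.

\smallskip
\noindent{\it Derivatives.}
The right sides in \eqref{sys} are smooth functions of $(u,f,g,\alpha,\beta)$. In the range just obtained, their derivatives of each order are bounded by a power of $j$. Apart from the first, they vanish when $f=g=0$.

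Suppose that the $Y$-derivatives of $f,g,\alpha,\beta$ of order below $n$ satisfy a bound of the form \eqref{Bn}. Differentiate the first line of \eqref{sys} $n-1$ times in $Y$. This bounds $\partial_Y^ng$ and $\partial_Y^n\alpha$ in the same form, and it bounds $\partial_Y^nu$ by $j^{C_n}(1+\|\psi\|_n)^{C_n}$.

The right side of the equation for $f$ involves only $u,g,\alpha$. Differentiating it $n$ times and integrating over the active intervals, whose total length is $2(N+2)$, we bound $\partial_Y^nf$. The right side of the equation for $\beta$ does not involve $\beta$, so the same step then bounds $\partial_Y^n\beta$. This closes the induction.

\smallskip
Finally, define $\mathcal B_j\psi$ as $f(9\Lambda,\cdot)$, regarded as a function of
\[
u-9\Lambda=\mu(9\Lambda)\int_0^Ye^{\beta(9\Lambda,Y')}\,dY' .
\]
By \eqref{mu}, this change of variable preserves the form of \eqref{Bn}, and \eqref{thin} gives $\tilde\ell\le1$. The remaining assertions follow from the uniqueness and the Volterra property in Lemma \ref{ode}.
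\end{proof}

\begin{prop}\label{data}
There is $\Psi\in C_c^\infty(\mathbb R)$, with $|\Psi|\le\frac12$ and $\Psi=0$ on $(-\infty,0]$, with the following property. If cycle $j_0$ starts with the profile $\Psi$ on $[0,10\Lambda_{j_0}]$, then each cycle $j\ge j_0$ starts with a profile equal to $\varepsilon_jF(y/\Lambda_j)$ on $[0,9\Lambda_j]$.
\end{prop}

\begin{proof}
For $J\ge j_0$ let $\psi_{J,J}=\varepsilon_JF(\cdot/\Lambda_J)$ on $[0,9\Lambda_J]$. For $j=J-1,\dots,j_0$ define
\[
\psi_{j,J}(y)=
\begin{cases}
\varepsilon_jF(y/\Lambda_j), & 0\le y\le9\Lambda_j,\\
\varepsilon_j+(\mathcal B_j\psi_{j+1,J})(y-9\Lambda_j), & y\ge9\Lambda_j,
\end{cases}
\]
the second line being used as far as it is defined. These functions are smooth. With $K_n=\|F\|_n$, \eqref{Bn} gives
\begin{equation}\label{rec}
\|\psi_{j,J}\|_n\le K_n\varepsilon_j+j^{C_n}\|\psi_{j+1,J}\|_n\big(1+\|\psi_{j+1,J}\|_n\big)^{C_n}.
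\end{equation}
By \eqref{par}, the ratio $\varepsilon_{j+1}/\varepsilon_j=\gamma^{-4j-2}$ decays faster than every power of $j$. Downward induction in $j$ therefore gives a number $j_1(n)$ such that
\[
\|\psi_{j,J}\|_n\le2K_n\varepsilon_j\qquad\text{for }J\ge j\ge j_1(n).
\]
Take $j_0\ge j_1(0)$ so large that $2\varepsilon_j\le j^{-20}$ for $j\ge j_0$. Then every application of Lemma \ref{back} above is legitimate. For each $n$, finitely many further applications of \eqref{rec} show that $\sup_J\|\psi_{j_0,J}\|_n<\infty$.

By Lemma \ref{back}, $\psi_{j_0,J+1}$ extends $\psi_{j_0,J}$. Their union is a function on an interval $[0,y_\infty)$, with $y_\infty\le9\Lambda_{j_0}+1$, all of whose derivatives are bounded. It vanishes near $0$ and is small, so it extends to a function $\Psi$ as in the statement. Applying Lemma \ref{back} successively, we see that the profile of cycle $j$ extends $\psi_{j,J}$ for every $J\ge j$.
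\end{proof}

\section{Blow-up of strong solutions}

We can now state and prove the main result.

\begin{thm}\label{main}
Let $m\in\mathbb N$ and $\epsilon>0$. There exist a wave speed $c$ satisfying \eqref{hyp} and $\|c-1\|_{C^m(\mathbb R)}<\epsilon$, and data $u_0,u_1\in C_c^\infty(\mathbb R)$, such that the strong solution of \eqref{eq} has a finite life-span $T^*$. In particular,
\[
\limsup_{t\uparrow T^*}\big(\|u_t(t)\|_{L^\infty}+\|u_x(t)\|_{L^\infty}\big)=\infty .
\]
\end{thm}

\begin{proof}
Let $c=e^{2\rho}$ be the speed constructed in Section 3. By \eqref{rho} it satisfies \eqref{hyp} and $\frac12\le c\le2$, and $\|c-1\|_{C^m}<\epsilon$ if $\Delta$ is small. Let $\tau_j$ be the duration of cycle $j$ from Proposition \ref{cycle}(iii), and put
\[
t_j=\sum_{j_0\le l<j}\tau_l,\qquad T=\sum_{l\ge j_0}\tau_l .
\]
Since $k_{l+1}\ge(1+\eta/2)k_l$, we have
\begin{equation}\label{remain}
T-t_j\le C\sum_{l\ge j}\frac{l^6}{k_l}\le\frac{Cj^6}{k_j}.
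\end{equation}
Thus $T<\infty$. For $j_0$ large, \eqref{remain} shows that the condition on $T$ in Proposition \ref{cycle}(iii) holds for every $j\ge j_0$, with $t_0=t_j$.

Let $\Psi$ be given by Proposition \ref{data}. Define $H$ by
\[
2H'=\cosh3\Delta+\Psi(H),\qquad H(0)=0,
\]
and define $w>0$ by $H(w)=10\Lambda_{j_0}$. Put
\[
U(t,x)=\tfrac12(t+x)\sinh3\Delta+H(t-x).
\]
Choose $u_0,u_1\in C_c^\infty(\mathbb R)$ equal to $U(0,\cdot)$ and $U_t(0,\cdot)$ on $[-w,4T]$. Suppose that the corresponding strong solution $u$ is global.

In the triangle $\{t\ge0,\ t+x\le0,\ t-x\le w\}$ we have $U\le10\Lambda_{j_0}$, so $c(U)=1$. Hence $u=U$ there. On its side $t+x=0$ we have
\[
r=\sinh3\Delta,\qquad s=\cosh3\Delta+\Psi(u).
\]
On $[0,4T]$ the data are those of an affine solution. Since $c\le2$, the forward characteristic $\Gamma_{j_0}$ from the origin carries the corresponding state up to time $T$. This state has strength $1$ and is standard at the level $0$. So cycle $j_0$ starts at the origin with the profile $\Psi$.

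Assume that cycle $j$ starts at time $t_j$ and level $v_j$, with the profile provided by Proposition \ref{data}. Assume also that its front $\Gamma_j$ carries the standard state of strength $k_j$ up to time $T$. By Proposition \ref{cycle}(iii), its characteristic $\Gamma'=:\Gamma_{j+1}$ reaches the level $v_{j+1}$ at time $t_{j+1}$ and carries the next state up to time $T$. By Lemma \ref{back} and Proposition \ref{data}, cycle $j+1$ starts there with the required profile.

By induction, for every $j$ there is a point $(t_j,x_j)$ with $u(t_j,x_j)=v_j$. It is joined to the origin by characteristics traversed forward in time, so $t_j<T$ and $|x_j|\le2T$. Since $v_j\to\infty$, the solution is unbounded on a compact set, which is absurd. Hence $T^*<\infty$, and Proposition \ref{local} completes the proof.
\end{proof}

\begin{rmk}
If $u$ solves \eqref{eq}, so does $u(\sigma t,\sigma x)$ for every $\sigma>0$. Thus, for the same speed $c$, blow-up occurs for data with $\|u_0'\|_{C^m}+\|u_1\|_{C^m}$ arbitrarily small.
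\end{rmk}

\begin{rmk}
Theorem \ref{main} shows that monotonicity cannot be dropped from \cite{Su2}, and that closeness of $c$ to a constant cannot replace it. The speed is constructed for this purpose, and $c'$ changes sign infinitely often. We make no claim about a prescribed non-monotone speed, such as the liquid crystal speed $c^2=\kappa_1\cos^2u+\kappa_2\sin^2u$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Al} \textsc{S. Alinhac}, An example of blowup at infinity for a quasilinear wave equation, {\it Ast\'erisque}, {\bf 284} (2003), 1--91.

\bibitem{BH} \textsc{A. Bressan and T. Huang}, Representation of dissipative solutions to a nonlinear variational wave equation, {\it Commun. Math. Sci.}, {\bf 14} (2016), 31--53.

\bibitem{BZ} \textsc{A. Bressan and Y. Zheng}, Conservative solutions to a nonlinear variational wave equation, {\it Comm. Math. Phys.}, {\bf 266} (2006), 471--497.

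\bibitem{CS} \textsc{G. Chen and Y. Shen}, Existence and regularity of solutions in nonlinear wave equations, {\it Discrete Contin. Dyn. Syst.}, {\bf 35} (2015), 3327--3342.

\bibitem{CDS} \textsc{F. Colombini, E. De Giorgi and S. Spagnolo}, Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps, {\it Ann. Scuola Norm. Sup. Pisa}, {\bf 6} (1979), 511--559.

\bibitem{GHZ1} \textsc{R. T. Glassey, J. K. Hunter and Y. Zheng}, Singularities of a variational wave equation, {\it J. Differential Equations}, {\bf 129} (1996), 49--78.

\bibitem{GHZ2} \textsc{R. T. Glassey, J. K. Hunter and Y. Zheng}, Singularities and oscillations in a nonlinear variational wave equation, in {\it Singularities and Oscillations}, IMA Vol. Math. Appl. 91, Springer, 1997, 37--60.

\bibitem{GLZ} \textsc{G. Gui, Y. Liu and M. Zhu}, On the wave-breaking phenomena and global existence for the generalized periodic Camassa--Holm equation, arXiv:1107.3191.

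\bibitem{HKM} \textsc{T. J. R. Hughes, T. Kato and J. E. Marsden}, Well-posed quasi-linear second-order hyperbolic systems with applications to nonlinear elastodynamics and general relativity, {\it Arch. Ration. Mech. Anal.}, {\bf 63} (1977), 273--294.

\bibitem{HS} \textsc{J. K. Hunter and R. Saxton}, Dynamics of director fields, {\it SIAM J. Appl. Math.}, {\bf 51} (1991), 1498--1521.

\bibitem{Je} \textsc{H. K. Jenssen}, Blowup for systems of conservation laws, {\it SIAM J. Math. Anal.}, {\bf 31} (2000), 894--908.

\bibitem{Lax} \textsc{P. D. Lax}, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, {\it J. Math. Phys.}, {\bf 5} (1964), 611--613.

\bibitem{Li1} \textsc{H. Lindblad}, Global solutions of nonlinear wave equations, {\it Comm. Pure Appl. Math.}, {\bf 45} (1992), 1063--1096.

\bibitem{Li2} \textsc{H. Lindblad}, Global solutions of quasilinear wave equations, {\it Amer. J. Math.}, {\bf 130} (2008), 115--157.

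\bibitem{Mo} \textsc{F. R. Morgenthaler}, Velocity modulation of electromagnetic waves, {\it IRE Trans. Microwave Theory Tech.}, {\bf 6} (1958), 167--172.

\bibitem{Su1} \textsc{Y. Sugiyama}, Formation of singularities for a family of 1D quasilinear wave equations, {\it Indiana Univ. Math. J.}, {\bf 71} (2022), 2529--2549.

\bibitem{Su2} \textsc{Y. Sugiyama}, Large data global well-posedness for a one-dimensional quasilinear wave equation, arXiv:2605.01814.

\bibitem{Tao} \textsc{T. Tao}, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, {\it J. Amer. Math. Soc.}, {\bf 29} (2016), 601--674.

\bibitem{ZZ} \textsc{P. Zhang and Y. Zheng}, Weak solutions to a nonlinear variational wave equation with general data, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, {\bf 22} (2005), 207--226.

\end{thebibliography}
\end{document}
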